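\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dtw}{\mathsf{dtw}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{Near-cubic directed treewidth suffices\\ for a bramble with congestion two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_c(k)$ be the least directed treewidth that guarantees a bramble of size $k$ and congestion at most $c$. Campos, Lopes, Nogueira, and Sau [arXiv 2026] gave the first polynomial bound for congestion two, $f_2(k)=O(k^{96}\log^{23}k)$. The smallest exponent previously known for any constant congestion is $48$, obtained for $c=8$ by Masa\v{r}\'ik, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge [SIAM J.\ Discrete Math.\ 2022]. We prove that $f_2(k)=O(k^3\operatorname{polylog}k)$ and $f_3(k)=O(k^2\operatorname{polylog}k)$. The second bound determines $f_c(k)$ up to a polylogarithmic factor for every fixed $c\ge3$. The proof turns the places where two linkages cross heavily into many small brambles, and then joins these into one large bramble without raising the congestion. We derive better bounds for half-integral linkages and for half-integral packings of cycles and of subgraphs of large directed treewidth.
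\end{abstract}

\noindent\textbf{Keywords:} directed treewidth, brambles, congestion, expanders, half-integral packings.

\section{Introduction}

\paragraph{Brambles in undirected graphs.}
A bramble is a family of connected subgraphs, called \emph{bags}, that pairwise touch. Its \emph{size} is the number of bags, and its \emph{congestion} is the largest number of bags through one vertex. A large bramble of small congestion certifies large treewidth. Grohe and Marx~\cite{GM} showed that compact certificates of this kind lose a square root in expanders. In the other direction, Reed and Wood~\cite{RW} obtained size $k$ and congestion $2$ from treewidth $O(k^4\sqrt{\log k})$. Hatzel, Komosa, Pilipczuk, and Sorge~\cite{HKPS} reached the nearly optimal bound $\widetilde O(k^2)$. Here and below, $\widetilde O$ hides polylogarithmic factors.

\paragraph{Brambles in directed graphs.}
In a digraph the bags must be strongly connected, and two bags touch if they share a vertex or are joined by an arc in each direction. Let $f_c(k)$ be the least integer such that every digraph whose directed treewidth~\cite{JRST}, denoted by $\dtw$, is at least $f_c(k)$ has a bramble of size $k$ and congestion at most $c$. For $c=1$ and large $k$ there is no such integer. For $c\ge2$ its existence follows from the Directed Grid Theorem of Kawarabayashi and Kreutzer~\cite{KK}.

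Masa\v{r}\'ik, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge~\cite{MPRS} proved the first polynomial bound, $f_8(k)=\widetilde O(k^{48})$. Campos, Lopes, Nogueira, and Sau~\cite{CLNS} then showed that $f_2(k)=\widetilde O(k^{96})$, $f_4(k)=\widetilde O(k^{72})$, and $f_6(k)=\widetilde O(k^{66})$. They asked to close the gap to the quadratic lower bound for each $c\ge2$. A polynomial Directed Grid Theorem has since been announced by Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS}. Its exponent is $20\,031\,568$, so it does not improve these bounds.

\paragraph{Our contribution.}
We lower the exponent for congestion two from $96$ to $3$.

\begin{theorem}\label{thm:two}
There is a constant $C$ such that, for all $k\ge2$, every digraph $D$ with $\dtw(D)\ge Ck^3\log^Ck$ has a bramble of size $k$ and congestion at most $2$.
\end{theorem}

With one more unit of congestion, the method gives the optimal exponent.

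\begin{theorem}\label{thm:three}
There is a constant $C$ such that, for all $k\ge2$, every digraph $D$ with $\dtw(D)\ge Ck^2\log^Ck$ has a bramble of size $k$ and congestion at most $3$.
\end{theorem}

Since $f_c(k)=\Omega(k^2)$ for fixed $c$, Theorem~\ref{thm:three} settles the question of~\cite{CLNS} up to polylogarithmic factors for all $c\ge3$. As in~\cite{CLNS}, the brambles are \emph{strong}: any two bags share a vertex. Unlike that paper, we prove existence only and make no claim about running time.

\paragraph{Applications.}
A $k$-strong digraph is half-integrally $k$-linked once its directed treewidth exceeds a threshold of $\widetilde O(k^6)$; the threshold in~\cite{CLNS} is $\widetilde O(k^{192})$. Directed treewidth $\widetilde O((ab)^3)$ forces a half-integral packing of $a$ subgraphs of directed treewidth at least $b$, improving $\widetilde O((ab)^{96})$~\cite{CLNS}. Finally, a digraph without a half-integral packing of $k$ cycles has a feedback vertex set of size $\widetilde O(k^4)$, improving the bound $O(k^6)$ of~\cite{MMPRS}.

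\paragraph{Further research.}
The exponent of $f_2(k)$ lies between $2$ and $3$, and we do not determine it. The only polynomial loss in our argument comes from Lemma~\ref{lem:half}, which extracts a bramble of congestion two from two crossing linkages. We have not tried to optimize the logarithmic factors.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:pre} collects standard tools. Sections~\ref{sec:closed}--\ref{sec:gadgets} develop the three objects used in the proofs. Section~\ref{sec:two} contains Theorem~\ref{thm:two} and its applications, and Section~\ref{sec:three} contains Theorem~\ref{thm:three}.

\section{Proof overview}\label{sec:overview}

\paragraph{The earlier proofs.}
Reed and Wood~\cite{RW} take many linkages and distinguish two cases. If two linkages have a dense intersection graph, a clique minor in that graph gives the bramble. Otherwise one can pick disjoint paths from the linkages and build the bramble from those. In a digraph the dense case needs closed walks in place of paths. The authors of~\cite{MPRS,CLNS} produce them from linkages running in opposite directions, and lose polynomial factors at several nested steps.

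\paragraph{One family of paths.}
We keep the dichotomy, but use only polylogarithmically many linkages. They come from the cut-matching game~\cite{KRV}, which also appears in the undirected proof of~\cite{HKPS}. Ignore logarithmic factors for the rest of this section. Directed treewidth $t$ gives about $t$ paths along which random pairs can be routed with small load. A typical path meets about $d$ others, for some $d$ that we do not control (Lemma~\ref{lem:base}). We can use about $t/d$ of the paths before they start to obstruct one another.

\paragraph{Gadgets.}
A dense crossing that is too small to give the whole bramble can still give part of it. A \emph{gadget} is a bramble with $x$ bags inside the union of $s$ of our paths. We select about $t/(sd)$ disjoint gadgets and send a random set of $x$ final bags through each of them. Each gadget makes about $x^2$ pairs of final bags intersect, which yields a bramble of size about $\sqrt{(x^2/s)\,t/d}$ (Lemma~\ref{lem:assembly}). Entering and leaving a gadget costs no extra congestion if we are willing to drop most of the connections (Lemma~\ref{lem:link}).

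\paragraph{Closing the paths.}
Two crossing linkages can be closed up by a third one. This gives gadgets of congestion $3$ with $x^2/s\approx d$, and hence Theorem~\ref{thm:three}. For congestion $2$, the third linkage must avoid the crossing points. We first close each of the two linkages separately. If one of the resulting systems crosses itself in a dense and expanding way, it contains a gadget. If not, it splits into small blocks with few crossings between blocks. We then take the crossing paths from a few random blocks and close them through the other blocks (Lemma~\ref{lem:half}). Unless a bramble of size $k$ appears directly, we obtain $x^2/s\approx d/k$, which gives Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
Paths and walks in a digraph are directed, and a \emph{linkage} is a family of vertex-disjoint paths. Families are indexed, so members may repeat. This includes brambles: deleting repeated bags divides the size by at most the congestion. Congestion is defined for any family of walks or subgraphs as it is for brambles. The \emph{intersection graph} $I(\cW)$ has vertex set $\cW$, and two members are adjacent if they share a vertex. Logarithms have base $2$.

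We fix a sufficiently large even integer $t$ and put $\ell=\log t$. The families of walks and the auxiliary graphs in our lemmas have at most $t^2$ members or vertices; the host digraph is arbitrary. We write $a\lesssim b$ if $a\le\ell^Cb$ for a constant $C$. Constants in the conclusion of a statement depend only on those in its hypotheses. A hypothesis $a\gg1$ means that $a\ge\ell^C$, where $C$ is large enough in terms of the constants in the other hypotheses.

We use two forms of the Chernoff bound. A sum of independent $[0,1]$-valued variables with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$, and exceeds any $R\ge6\mu$ with probability at most $2^{-R}$.

\subsection{Well-linked sets and clique minors}
A vertex set $X$ is \emph{well-linked} if for all disjoint $A,B\subseteq X$ of equal size there is a linkage of $|A|$ paths from $A$ to $B$. The main proofs use directed treewidth only through the following fact.

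\begin{proposition}[Reed~\cite{Reed}]\label{prop:wl}
There is a constant $C$ such that every digraph of directed treewidth at least $Ct$ has a well-linked set of size $t$.
\end{proposition}

A graph of average degree $x\ge2$ has a clique minor of order $\Omega(x/\sqrt{\log x})$~\cite{Kos,Tho}. Taking the union of each branch set gives the next statement, as in~\cite[Lemma~3.1]{MPRS}.

\begin{proposition}\label{prop:dense}
If a family of strongly connected subgraphs has congestion at most $c$ and its intersection graph has average degree $x$, then there is a strong bramble of size $\gtrsim x$ and congestion at most $c$ whose bags are unions of disjoint subfamilies.
\end{proposition}

\subsection{Expanders and flows}
A \emph{separation} of a graph or digraph is a partition $(A,Z,B)$ of its vertices with no edge or arc from $A$ to $B$. For $0<\alpha\le1$, an \emph{$\alpha$-expander} is a graph or digraph in which every separation satisfies $|Z|\ge\alpha\min(|A|,|B|)$.

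\begin{proposition}[Khandekar, Rao, and Vazirani~\cite{KRV}]\label{prop:krv}
Consider a game on a set $X$ of size $t$. In each round the first player bisects $X$, and the second player supplies a perfect matching between the halves. The first player has a randomized strategy such that, with high probability, after $O(\ell^2)$ rounds every $S\subseteq X$ is joined to $X\setminus S$ by at least $\frac12\min(|S|,t-|S|)$ matching edges.
\end{proposition}

\begin{proposition}[Leighton and Rao~\cite{LR}]\label{prop:lr}
Suppose that in a capacitated digraph with $m$ vertices the arcs leaving each vertex set $U$ have total capacity at least $\rho|U|(m-|U|)$. Then one can simultaneously send $\Omega(\rho/\log m)$ units of flow between all ordered pairs of vertices.
\end{proposition}

\begin{lemma}\label{lem:flow}
In an $\alpha$-expander digraph with $v$ vertices there are random paths $\gamma(a,b)$ from $a$ to $b$ such that $\sum_{a,b}\Pr[w\in\gamma(a,b)]=O(v\ell/\alpha)$ for every vertex $w$.
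\end{lemma}

\begin{proof}
Replace each vertex $w$ by an arc $w^-w^+$ of capacity $1$. Add arcs of capacity $v$ from $w^+$ to $w^-$, and from $w^+$ to $z^-$ for each original arc $wz$. If no arc of the latter two kinds leaves a set $U$, then the vertices with two, one, and no copies in $U$ form a separation $(A,Z,B)$, and the capacity leaving $U$ is $|Z|$. So in every case this capacity is at least $\frac\alpha3\min(|U|,2v-|U|)$. Apply Proposition~\ref{prop:lr} with $\rho=\alpha/(6v)$, and draw $\gamma(a,b)$ from a path decomposition of the flow from $a^-$ to $b^+$.
\end{proof}

The next lemma is a standard extraction in the style of Koml\'os and Szemer\'edi~\cite{KS}.

\begin{lemma}\label{lem:extract}
Let $J$ be a graph with $v$ vertices, maximum degree at most $d$, and at least $\beta dv$ edges. Some nonempty $U\subseteq V(J)$ induces a $\frac{\beta}{4\ell}$-expander with at least $\beta d|U|/2$ edges.
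\end{lemma}

\begin{proof}
Put $\psi(u)=\frac{\beta d}{2}u(1+\frac{\log u}{2\ell})$. Let $U$ be a minimal nonempty set spanning at least $\psi(|U|)$ edges; the set $V(J)$ spans that many. Consider a separation $(A,Z,B)$ of $J[U]$ with $1\le|A|\le|B|$. By minimality, the number of edges from $A$ to $U\setminus A$ is at least $\psi(|U|)-\psi(|A|)-\psi(|U\setminus A|)\ge\beta d|A|/(4\ell)$. All of them end in $Z$, so $|Z|\ge\beta|A|/(4\ell)$.
\end{proof}

\section{Closed systems}\label{sec:closed}

\begin{definition}[Routed families]
A family $\cW$ of walks is \emph{$q$-routed} if it comes with random subfamilies $\Gamma(W,W')$, for all $W,W'\in\cW$, such that:
\begin{itemize}
\item $\Gamma(W,W')$ contains $W$ and $W'$, and its union contains a walk from the end of $W$ to the start of $W'$;
\item $\sum_{W,W'}\Pr[Y\in\Gamma(W,W')]\le q|\cW|$ for every $Y\in\cW$.
\end{itemize}
\end{definition}

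Different uses of $\Gamma$ are always drawn independently, given their arguments. For a uniformly random member $Z$, put $p_W(Y)=\Pr[Y\in\Gamma(Z,W)]+\Pr[Y\in\Gamma(W,Z)]$. Then
\begin{equation}\label{eq:p}
p_W(W)=2\qquad\text{and}\qquad\sum_Wp_W(Y)\le2q\quad\text{for all }Y.
\end{equation}

\begin{lemma}\label{lem:base}
A digraph with a well-linked set of size $t$ contains a $q$-routed family $\cW$ of $n$ paths, with $q\lesssim1$ and $t/2\le n\lesssim t$, that is the union of $O(\ell^2)$ linkages. Moreover, $I(\cW)$ has maximum degree $d\ge1$ and has $\gtrsim dn$ edges.
\end{lemma}

\begin{proof}
Play the game of Proposition~\ref{prop:krv} on the well-linked set $X$. In each round take a linkage from the first half to the second and a linkage back, and answer with the matching given by the former. After $\Delta=O(\ell^2)$ rounds we have $n_0=\Delta t$ paths. Regard them as the arcs of a digraph on $X$ with all in-degrees and out-degrees $\Delta$. As many arcs enter a set $S$ as leave it, so at least $\frac14\min(|S|,t-|S|)$ leave it.

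Let $L$ be the digraph on the paths with an arc $WW'$ whenever $W$ ends where $W'$ starts. Given a separation $(A,Z,B)$ of $L$, let $S$ be the set of ends of the paths in $A$. No path of $B$ starts in $S$. Hence $|S|\ge|A|/\Delta$, $t-|S|\ge|B|/\Delta$, and every path from $S$ to $X\setminus S$ belongs to $Z$. Thus $L$ is an $\alpha$-expander with $\alpha=1/(4\Delta)$.

Put $\eps=\alpha/100$. Starting with all the paths, apply the following rules to the current family $\cW$ for as long as possible.
\begin{enumerate}
\item If $I(\cW)$ has maximum degree $d\ge1$ and fewer than $\eps n_0/(3\ell)$ members have degree at least $d/2$, delete those members.
\item If $L[\cW]$ has a separation $(A,Z,B)$ with $|Z|<\eps\min(|A|,|B|)$, delete $Z$ and the smaller of $A$ and $B$.
\end{enumerate}
Let $A^*$ and $B^*$ be the unions of the deleted sets $A$ and $B$, and let $Z^*$ contain the other deleted paths. Rule~1 halves the maximum degree, so it is applied at most $3\ell$ times, and $|Z^*|\le2\eps n_0$. At all times, $(A^*,Z^*,\cW\cup B^*)$ and $(A^*\cup\cW,Z^*,B^*)$ are separations of $L$.

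If $|\cW|\ge0.9n_0$ before a step, then $|\cW|\ge0.3n_0$ after it. Expansion then gives $|A^*|,|B^*|\le n_0/50$, so in fact $|\cW|\ge0.9n_0$ still holds. At the end $L[\cW]$ is an $\eps$-expander, so $d\ge1$. The failure of Rule~1 gives the edge count. For $W\ne W'$, let $\Gamma(W,W')$ be the path in $L[\cW]$ given by Lemma~\ref{lem:flow}. Finally, let $\Gamma(W,W)=\Gamma(W,Z)\cup\Gamma(Z,W)$ for a uniformly random $Z\ne W$.
\end{proof}

\begin{definition}[Closed systems]
A \emph{closed system} is a family of walks with a permutation $\nu$ of its members such that each $W$ ends where $\nu(W)$ starts.
\end{definition}

In a closed system, undirected expansion is enough for routing.

\begin{lemma}\label{lem:routed}
If $\cV$ is a closed system and $I(\cV)$ is an $\alpha$-expander, then $\cV$ is $O(\ell/\alpha)$-routed.
\end{lemma}

\begin{proof}
Draw an arc $WW'$ if $\nu(W)$ equals or meets $W'$. In this case $\nu(W)\cup W'$ contains a walk from the end of $W$ to the end of $W'$. If $(A,Z,B)$ is a separation of this digraph, then the closed neighborhood of $\nu(A)$ in $I(\cV)$ lies in $A\cup Z$. So at most $|Z|$ vertices separate $\nu(A)$ from a superset of $B$ in $I(\cV)$, and the digraph is an $\alpha$-expander. Let $\Gamma(W,W')$ consist of the members on the path $\gamma(W,\nu^{-1}(W'))$ of Lemma~\ref{lem:flow} and their images under $\nu$.
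\end{proof}

The next lemma is a directed counterpart of the clique minors of order about $\sqrt{\lambda v}$ in $\lambda$-regular expanders~\cite{KN}. Sampling bags from a concurrent flow goes back to~\cite{GM}.

\begin{lemma}\label{lem:bramble}
Let $U$ be a set of $v$ members of a closed system of congestion at most $c$. Suppose that $I(U)$ is an $\alpha$-expander and has a subgraph $J$ with maximum degree at most $\lambda$ and at least $\alpha\lambda v$ edges, where $\alpha\gtrsim1$ and $\lambda\gg1$. Then the union of the system contains a strong bramble of size $\gtrsim\sqrt{\lambda v}$ and congestion at most $c$ whose bags contain distinct members of $U$.
\end{lemma}

\begin{proof}
Extend each $W\in U$ by $\nu(W),\nu^2(W),\dots$ up to the start of the next member of $U$. This does not increase the congestion, so we may assume that $U$ is the whole system. It is $q$-routed with $q\lesssim1$ by Lemma~\ref{lem:routed}. Put
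\[
m=\max\bigl(1,\lfloor\tfrac12\sqrt{v/\lambda}\rfloor\bigr),\qquad K=\lfloor\alpha v/(40q^2m)\rfloor .
\]
Since $\alpha\lambda\le v$, we have $\sqrt{\lambda v}\lesssim v/m$. So if $K<2$, one closed walk suffices.

Otherwise take $K$ labels and $m$ \emph{slots} for each label. Independently choose a uniformly random member $r_i$ for each label $i$ and $W_a$ for each slot $a$. For a slot $a$ with label $i$, put $\Gamma_a=\Gamma(r_i,W_a)\cup\Gamma(W_a,r_i)$. Its union contains a closed walk through all of $r_i$ and $W_a$. Call $a$ \emph{spoiled} if $\Gamma_a$ shares a member with $\Gamma_{a'}$ for a slot $a'$ with another label. Let $B_i$ be the union of the closed walks of the unspoiled slots with label $i$. The nonempty $B_i$ are strongly connected and have congestion at most $c$.

Fix slots $a,b$ with labels $i\ne j$. The event $W_aW_b\in E(J)$ has probability at least $2\alpha\lambda/v$. Condition on it. Then $W_a$ takes each value with probability at most $1/(2\alpha v)$, so $\mathbb E|\Gamma_a|\le q/\alpha$ by~\eqref{eq:p}. We bound three kinds of failure.
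\begin{itemize}
\item For a slot $a'\ne b$ whose label is not $i$, the set $\Gamma_{a'}$ is independent of $\Gamma_a$ and contains a given member with probability at most $2q/v$. Such slots spoil $a$ with probability at most $2Kmq^2/(\alpha v)\le1/20$. The same holds with $a$ and $b$ exchanged.
\item The sets $\Gamma_a$ and $\Gamma_b$ share a member with probability at most
$\frac1{2\alpha\lambda v}\sum_Y(\sum_Wp_W(Y))^2\le2q^2/(\alpha\lambda)\le1/10$.
\item Another pair of slots with labels $i,j$ gives an edge of $J$ with probability at most $(m^2-1)\lambda/v\le1/4$.
\end{itemize}
With conditional probability at least $1/2$ there is no failure, and then $B_i$ meets $B_j$. By the last item, these successful events are disjoint for the $m^2$ choices of $(a,b)$. Thus $B_i$ meets $B_j$ with probability at least $\alpha m^2\lambda/v$. In some outcome the intersection graph of the $B_i$ has average degree at least $(K-1)\alpha m^2\lambda/v\gtrsim m\lambda\gtrsim\sqrt{\lambda v}$. Apply Proposition~\ref{prop:dense}.
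\end{proof}

We next show how to extend selected paths to a closed system with a single extra linkage. Each path spreads its demand over many of the walks it crosses, an idea related to the grouping technique of~\cite{CKS}.

Let $\cV$ be a $q$-routed family of $v$ walks with congestion at most $c_0$. In each $W\in\cV$ distinguish a subwalk $W^\circ$ that is a path. Let $G$ be a graph on $\cV$, and suppose that for each edge $WZ$ a common vertex of $W^\circ$ and $Z^\circ$ is fixed. Let $\sigma$ be a positive integer.

If $W$ has degree more than $2\sigma$, list its edges in the order of their fixed vertices along $W^\circ$, breaking ties arbitrarily. The first $\sigma$ edges are \emph{early}, the last $\sigma$ are \emph{late}, and the others are \emph{middle} at $W$. The \emph{core} of $W$ is the shortest subpath of $W^\circ$ containing the fixed vertices of its middle edges. An edge is \emph{inner} if it is middle at both ends. All but at most $2\sigma v$ edges are inner, and the ends of an inner edge have intersecting cores.

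A \emph{return} for $W$ is a subfamily of $\cV$ whose union contains a walk from a vertex of $W^\circ$ at or after the end of the core to a vertex of $W^\circ$ at or before its start. The \emph{load} of a collection of random returns is the maximum, over $Y\in\cV$, of the expected number of them that contain $Y$.

\begin{lemma}\label{lem:close}
In this setting, let $\cA$ be a set of members that have cores.
\begin{enumerate}
\item[(a)] If each member of $\cV$ has at most $h$ neighbors in $\cA$ in the graph $G$, then the members of $\cA$ have random returns of load at most $2qh/\sigma$.
\item[(b)] Suppose that the members of $\cA$ have random returns of load at most $1/c_0$. Then there is a closed system indexed by $\cA$ in which the walk of $A$ is a subpath of $A^\circ$ containing the core, followed by a path $R_A$. The paths $R_A$ form a linkage in the union of the returns of positive probability.
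\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $A\in\cA$, choose independently and uniformly a late edge $AZ^+$, an early edge $AZ^-$, and a member $Z$. Then $\Gamma(Z^+,Z)\cup\Gamma(Z,Z^-)$ is a return. Each member is chosen as $Z^+$ at most $h/\sigma$ times in expectation, and likewise as $Z^-$. The bound follows from~\eqref{eq:p}.

(b) Take the union of the returns. For each $A$, add a source with arcs to the possible first vertices of its return walks, and a sink with arcs from their possible last vertices. The random returns define a flow of value $|\cA|$ that sends at most one unit through each vertex. By integrality, disjoint paths link all sources to all sinks. Let $R_A$ be the path from the source of $A$, without the added vertices. Precede it by the subpath of $A^\circ$ that begins where the sink of $A$ is reached.
\end{proof}

\section{Meshes}\label{sec:meshes}

\begin{definition}[Meshes]
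A \emph{mesh} in a digraph $D'$ is a bipartite graph $J$ whose two classes are linkages in $D'$, such that adjacent paths intersect and the following holds. For every $U\subseteq V(J)$ there is a closed system $(\widehat A)_{A\in U}$ in $D'$, with $A$ a subwalk of $\widehat A$, whose congestion is at most $3$, and at most $2$ if $U$ lies within one class.
\end{definition}

Subgraphs of meshes are meshes. We first find meshes whose small parts can be closed using few paths.

\begin{lemma}\label{lem:mesh}
Let $\cW,n,d$ be as in Lemma~\ref{lem:base}, with $d\gg1$. There is $\eps\gtrsim1$ such that for every $F\subseteq\cW$ with $|F|\le\eps n$ there is a mesh $J$ with the following properties.
\begin{enumerate}
\item[(a)] Its vertices are subpaths of distinct members of $\cW$, its maximum degree is at most $d$, and it has $\gtrsim dn$ edges.
\item[(b)] For every $U\subseteq V(J)$ there is $S(U)\subseteq\cW\setminus F$, containing the members from which $U$ comes, such that $|S(U)|\lesssim|U|$ and $J[U]$ is a mesh in the union of $S(U)$.
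\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0=O(\ell^2)$ be the number of linkages forming $\cW$, and let $I(\cW)$ have $\beta dn$ edges. Use the setting of Lemma~\ref{lem:close} with $G=I(\cW)$, $W^\circ=W$, and $\sigma=\lfloor\beta d/4\rfloor\ge\beta d/8$. At least half of the edges are inner, so some two of the linkages are joined by $\gtrsim dn$ inner edges.

Keep each member of these two linkages that has a core independently with probability $p=\beta/(64qc_0)$. Since $d\gg1$, with probability at least $1-t^{-10}$ every member of $\cW$ has at most $2pd$ kept neighbors. Each inner edge between the two linkages survives with probability $p^2\gtrsim1$. We can therefore fix a kept set $\cA$ that obeys this degree bound and spans $\gtrsim dn$ inner edges.

By Lemma~\ref{lem:close}(a), $\cA$ has random returns of load at most $1/(2c_0)$. Draw $\kappa=\lceil100c_0\ell\rceil$ independent returns for each $A\in\cA$. By the Chernoff bound, we may assume that each member of $\cW$ lies in at most $\kappa/c_0$ of all the drawn returns. Let $S(A)$ consist of $A$ and the members of its $\kappa$ returns. Each member of $\cW$ lies in at most $\kappa+1$ of these sets.

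Discard each $A$ for which $S(A)$ meets $F$ or $|S(A)|>1/\eps$. This removes at most $2(\kappa+1)\eps n$ members. For a suitable $\eps\gtrsim1$, at least half of the inner edges in $\cA$ remain. Let $J$ be the graph that they form on the cores of the remaining members, and let $S(U)$ be the union of the corresponding sets $S(A)$.

For any $U$, choosing uniformly among the $\kappa$ drawn returns gives load at most $1/c_0$. Lemma~\ref{lem:close}(b) provides a closed system in the union of $S(U)$. It consists of subpaths from the one or two linkages that $U$ comes from, and of one further linkage. This gives the required congestion.
\end{proof}

The next lemma is the only place where congestion two needs more work than congestion three.

\begin{lemma}\label{lem:half}
For every $\beta\gtrsim1$ there is $\gamma\gtrsim1$, with $\gamma\le1$, such that the following holds. Let $J$ be a mesh in $D'$ with $v$ vertices, maximum degree at most $d$, and at least $\beta dv$ edges. Let $0<b\le d^2$, and suppose that every set of $u\le b$ vertices spans at most $\gamma du$ edges. Then $D'$ has a strong bramble of size $\gtrsim(bd)^{1/3}$ and congestion at most $2$ whose bags meet distinct paths of $V(J)$.
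\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extract}, we may assume that $J$ is an $\alpha$-expander with at least $\alpha dv$ edges, where $\alpha=\beta/(4\ell)$. Extend its classes $\cP,\cQ$ to closed systems $\widehat\cP,\widehat\cQ$, each of congestion at most $2$, and regard $J$ as a graph on $\cV=\widehat\cP\cup\widehat\cQ$. This closed system has congestion at most $4$, and it is $q$-routed with $q=O(\ell/\alpha)$ by Lemma~\ref{lem:routed}. With a small absolute constant $c_1>0$ and a large constant $C$, put
\[
\delta=\frac{c_1\alpha^2}{q\ell^2},\qquad\gamma=\frac{\alpha\delta}{16},\qquad\eta=\frac{\delta}{2\ell},\qquad\lambda=\bigl\lceil\ell^C(d^2/b)^{1/3}\bigr\rceil,\qquad\pi=\frac\delta\lambda .
\]
Then $\pi d\gtrsim(bd)^{1/3}$. We may assume $\pi d\gg1$, since otherwise one bag suffices.

\emph{Blocks.} Let $I'$ be the disjoint union of $I(\widehat\cP)$ and $I(\widehat\cQ)$. Start with the two parts $\widehat\cP$ and $\widehat\cQ$. While some part has a separation $(A,Z,B)$ in $I'$ with $|Z|<\eta\min(|A|,|B|)$, discard $Z$ and replace the part by $A$ and $B$. A member is on the smaller side at most $2\ell$ times, so at most $\delta v$ members are discarded. The final parts induce $\eta$-expanders, and $I'$ has no edges between them. Each part of size at most $\delta b/2$ is declared a \emph{block}.

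For each larger part $U$, take an edge-maximal spanning subgraph of $I'[U]$ with maximum degree at most $\lambda$. If it has at least $\eta\lambda|U|$ edges, apply Lemma~\ref{lem:bramble} in $\widehat\cP$ or $\widehat\cQ$. This gives a bramble as required, of size $\gtrsim\sqrt{\lambda b}\ge(bd)^{1/3}$. Otherwise discard the at most $2\eta|U|$ members of degree $\lambda$ in the subgraph. By maximality, the rest of $U$ induces maximum degree less than $\lambda$ in $I'$. Make each of these members a block by itself.

In total at most $2\delta v$ members are discarded. Each remaining member has fewer than $\lambda$ neighbors in $I'$ that lie in other blocks.

\emph{Spreading the edges.} Call $Y\in\cV$ \emph{heavy} for a block $B$ if $J$ has more than $\delta d$ edges from $Y$ to $B$. Since $\delta d\ge1$, this requires $1<|B|\le\delta b/2$. At most $|B|/\delta$ members are heavy for such a block. Together with $B$ they form a set of size at most $2|B|/\delta\le b$, which spans at most $\alpha d|B|/8$ edges.

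Delete all edges between a block and its heavy members, and all edges at discarded members. The resulting spanning subgraph $G$ of $J$ has at least $\alpha dv/2$ edges. Use the setting of Lemma~\ref{lem:close} for $G$, with $\widehat A^\circ=A$ and $\sigma=\lfloor\alpha d/8\rfloor\ge\alpha d/16$. There are at least $\alpha dv/4$ inner edges.

\emph{Reserving paths.} Activate each block independently with probability $\delta$. Within the active blocks, \emph{reserve} each member that has a core independently with probability $1/\lambda$. Let $\cA$ be the reserved set, and let $e_\cA$ be the number of inner edges it spans. Let $F$ consist of the discarded members, the members of active blocks, and the neighbors of $\cA$ in $I'$. The ends of an edge of $G$ lie in different blocks, so
\[
\mathbb E\,e_\cA\ge\pi^2\alpha dv/4,\qquad\mathbb E|\cA|\le\pi v,\qquad\mathbb E|F|\le2\delta v+\delta v+\lambda\pi v=4\delta v .
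\]
In $G$, a member has at most $\delta d$ neighbors in each block. Except with probability $t^{-10}$, it therefore has at most $10\ell\delta d$ neighbors in active blocks. Put $h=60\ell\pi d$, and let $\mathcal E$ be the event that every member has at most $h$ reserved neighbors in $G$. A second Chernoff bound gives $\Pr[\mathcal E]\ge1-2t^{-8}$.

Consider the random variable
\[
e_\cA\mathbf 1_{\mathcal E}-\frac{4qh^2}{\sigma}|F|-\frac{\alpha\pi d}{16}|\cA| .
\]
The middle term has expectation $O(q\ell^2\delta/\alpha)\cdot\pi^2dv$, which is at most $\pi^2\alpha dv/16$ if $c_1$ is small. So the variable has expectation at least $\pi^2\alpha dv/8-2t^{-4}$. This is positive, because $v\ge\alpha d$ and $\pi d\gg1$. Fix an outcome in which the variable is positive. In particular, $\mathcal E$ holds.

\emph{Closing.} Take the random returns of Lemma~\ref{lem:close}(a). At most $4qh|F|/\sigma$ reserved members have a return that contains a member of $F$ with probability more than $1/2$. Removing them loses at most $4qh^2|F|/\sigma$ edges. The remaining set $\cA'$ thus spans more than $\alpha\pi d|\cA'|/16\gtrsim h|\cA'|$ inner edges, with maximum degree at most $h$. By Lemma~\ref{lem:extract}, the inner edges on some $U\subseteq\cA'$ form an $\alpha'$-expander with $\alpha'\gtrsim1$ and $\gtrsim h|U|$ edges. In particular, $|U|\gtrsim h$.

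Condition the returns of the members of $U$ on containing no member of $F$. Their load is then at most $4qh/\sigma\le1/4$. Lemma~\ref{lem:close}(b) gives a closed system formed by subpaths of reserved paths of $\cP$ and $\cQ$, and by a linkage in the union of $\cV\setminus F$.

Suppose that a vertex lies on reserved paths $P\in\cP$ and $Q\in\cQ$. Every member of $\cV$ through this vertex is equal or adjacent in $I'$ to $\widehat P$ or $\widehat Q$, and so belongs to $F$. Hence the linkage avoids the vertex, and the new system has congestion at most $2$. Lemma~\ref{lem:bramble} gives a bramble as required, of size $\gtrsim\sqrt{h|U|}\gtrsim h\gtrsim(bd)^{1/3}$.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

Throughout this section $c\in\{2,3\}$. Brambles are used to link prescribed terminals in~\cite{EMW,CCLS}, where all pairs must be served and the brambles are at least quadratically larger than the number of pairs. We need to serve only a fraction of the pairs, and then a linear number of bags is enough.

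\begin{lemma}\label{lem:link}
Let $\cG$ be a strong bramble of congestion at most $c$, and let $A$ be a set of at least two of its bags. For each $a\in A$, suppose we are given an \emph{in-walk} from a vertex $y_a$ to $a$ and an \emph{out-walk} from $a$ to a vertex $z_a$. Suppose that these $2|A|$ walks have congestion at most $r$. Then there are a set $A'\subseteq A$ with $|A'|\ge\max(2,\Omega(|A|/r))$ and pairwise intersecting walks $T_a$ from $y_a$ to $z_a$, for $a\in A'$, such that:
\begin{enumerate}
\item[(a)] the $T_a$ lie in the union of $\cG$ and the given walks, and have congestion at most $c$;
\item[(b)] a vertex outside $\cG$ that lies on only one given walk lies on at most one $T_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two indices can be served by joining each in-walk to its out-walk inside the bag. For the other bound, put $m=\lfloor|A|/(2c+2)\rfloor$ and keep the walks of $m$ indices. Extend each kept out-walk backwards inside its bag to a new bag. We can choose these so that the $2m$ walks reach $2m$ distinct bags.

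Now choose a prefix of each in-walk and a suffix of each out-walk. Call the last vertex of a prefix, or the first vertex of a suffix, its \emph{tip}. We require that the $2m$ shortened walks can be \emph{assigned} distinct bags containing their tips, and subject to this we minimize their total length. Call a bag \emph{clean} if it contains no tip. A clean bag meets no shortened walk, since otherwise that walk could be shortened further and assigned to it. There are at least $|A|-2mc\ge2m$ clean bags. Give each shortened walk its own clean bag, and extend the walk from its tip to that bag inside its assigned bag. The extended walks have congestion at most $r+2c$.

Let $D^{\rm in}$ and $D^{\rm out}$ be the unions of the extended in-walks and out-walks. Take disjoint copies of these two digraphs. For each kept index $a$, add a vertex $a^*$ with an arc from $z_a$ in $D^{\rm out}$ and an arc to $y_a$ in $D^{\rm in}$. Add a private source before each out-walk and a private sink after each in-walk. We obtain $m$ source--sink walks of congestion at most $r+2c$. By Menger's theorem there are at least $m/(r+2c)$ disjoint source--sink paths.

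Each of them contains exactly one vertex $a^*$; let $A'$ be the set of these indices. The path through $a^*$ supplies a path in $D^{\rm in}$ from $y_a$ to the clean bag of its sink, and a path in $D^{\rm out}$ from the clean bag of its source to $z_a$. Let $T_a$ follow the first path, visit all vertices of these two bags within their union, and then follow the second path. The walks $T_a$ pairwise intersect because the bags do.

Each clean bag is used by at most one $T_a$, and the paths chosen in each of $D^{\rm in}$ and $D^{\rm out}$ are disjoint. This proves (b), and shows that a vertex in no clean bag is used at most twice. A vertex of a clean bag can belong to $D^{\rm in}$ only through a bag assigned to an in-walk, and to $D^{\rm out}$ only through a bag assigned to an out-walk. These bags are distinct and are not clean. So the number of walks $T_a$ through the vertex is at most the number of bags through it.
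\end{proof}

From now on, let $\cW,n,d,q$ be as in Lemma~\ref{lem:base}.

\begin{definition}[Gadgets]
A \emph{$c$-gadget} consists of a \emph{support} $S\subseteq\cW$ and a strong bramble of size $x\ge2$ and congestion at most $c$ in the union of $S$. Each bag has an \emph{anchor}, which is a member of $S$ that it meets, and no member anchors more than two bags. The \emph{efficiency} of the gadget is $x^2/|S|$.
\end{definition}

Every single path supports a \emph{trivial} $2$-gadget of efficiency $4$, whose bags are two copies of one vertex.

\begin{lemma}\label{lem:assembly}
Let $\eps\gtrsim1$. Suppose that for every $F\subseteq\cW$ with $|F|\le\eps n$ there is a $c$-gadget of efficiency at least $g$ with support in $\cW\setminus F$. Then there is a strong bramble of size $\gtrsim\sqrt{gn/d}$ and congestion at most $c$.
\end{lemma}

\begin{proof}
Round the support size of a gadget up to a power of two $s$, and discard bags so that their number $x$ is rounded down to a power of two. Then $2\le x\le2s$ and $x^2/s\ge g/8$. There are $O(\ell^2)$ types $(s,x)$. Hence, for some $\eps'=\eps/O(\ell^2)$, one fixed type is available outside every set of at most $\eps'n$ members. Indeed, otherwise the union of one excluding set per type would contradict the hypothesis. Put
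\[
\Lambda=4q/\eps',\qquad M=\lfloor n/(1000sd\Lambda^2)\rfloor .
\]
If $M=0$, then $x^2\gtrsim gn/d$ and one gadget suffices. So assume $M\ge1$.

\emph{Choosing the gadgets.} For nonnegative functions $f,f'$ on $\cW$, put $\|f\|=\sum_Yf(Y)$ and $\langle f,f'\rangle=\sum f(Y)f'(Y')$, where the sum is over ordered pairs of equal or intersecting members. Thus $\langle1,f\rangle\le2d\|f\|$. We choose $M$ gadgets of the fixed type, with supports $S_1,\dots,S_M$. Let $W_a$ denote the anchor of a bag $a$, and define
\[
f_i=\sum_{a\text{ in gadget }i}p_{W_a},\qquad\phi_i=\frac sxf_i+\sum_{W\in S_i}p_W .
\]
So $\phi_i$ is a combination of the functions $p_W$, $W\in S_i$, with total weight at most $2s$. We require every $W\in S_j$ to satisfy
\begin{equation}\label{eq:choice}
\|p_W\|\le\Lambda\qquad\text{and}\qquad\Bigl\langle p_W,\sum_{i<j}\phi_i\Bigr\rangle\le\frac1{100}.
\end{equation}
By~\eqref{eq:p}, the first condition excludes at most $2qn/\Lambda=\eps'n/2$ members. Inductively $\|\phi_i\|\le2s\Lambda$, so the second excludes at most $100\cdot2q\cdot2d\cdot2s\Lambda M\le\eps'n/2$ members. The choice is therefore possible. Since $p_W(W)=2$, the unions of different supports are vertex-disjoint. Moreover,
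\begin{equation}\label{eq:energy}
\sum_{i\ne j}\langle\phi_i,\phi_j\rangle\le4sM/100 .
\end{equation}

\emph{Connecting them.} Give each of the $Mx$ bags a label in $\{1,\dots,K\}$, with distinct labels inside each gadget. We specify $K$ and the labeling at the end. Independently choose uniformly random members $r_j$ for each label $j$, and $Y_a,Z_a$ for each bag $a$. A bag $a$ with label $j$ receives the route
\[
\Gamma(r_j,Y_a),\qquad\Gamma(Y_a,W_a),\qquad\Gamma(W_a,Z_a),\qquad\Gamma(Z_a,r_j).
\]
The two middle families are its \emph{fans}, and the two outer ones are its \emph{spokes}. Each spoke is \emph{attached} to the fan next to it in this list. We say that two families meet if their unions share a vertex. Call $a$ \emph{spoiled} if
\begin{enumerate}
\item[(i)] one of its fans meets the support or a fan of another gadget; or
\item[(ii)] one of its spokes meets a support, a spoke with another label, or a fan to which it is not attached.
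\end{enumerate}
We have $f_i\le(x/s)\phi_i$ and $\mathbf 1_{S_j}+f_j\le3\phi_j$. By~\eqref{eq:energy}, the expected number of bags satisfying (i) is at most $\sum_{i\ne j}\langle f_i,\mathbf 1_{S_j}+f_j\rangle\le0.12Mx$.

A spoke contains a given member with probability at most $q/n$, and it is independent of each family that (ii) forbids it to meet. These families have expected total size at most $Ms+2qMx+\Lambda Mx\le7\Lambda Ms$. So (ii) holds for a given bag with probability at most $2\cdot(q/n)\cdot2d\cdot7\Lambda Ms\le0.03$.

The fans are independent, and by~\eqref{eq:p} each member lies in at most $4q$ of them in expectation. By the Markov and Chernoff bounds, there is an outcome in which at most $Mx/4$ bags are spoiled and each member lies in at most $24q+10\ell$ fans. Fix it. Since $\cW$ has congestion $O(\ell^2)$, each vertex lies in $\lesssim1$ fans.

At least $M/2$ gadgets have more than $x/2$ unspoiled bags. In each of them apply Lemma~\ref{lem:link} to the unspoiled bags. Here $y_a$ is the start of $Y_a$, $z_a$ is the end of $Z_a$, and the two walks of $a$ are taken inside its two fans. We get walks $T_a$ forming at least $\xi x^2$ intersecting pairs per gadget, where $1\ge\xi\gtrsim1$ does not depend on the labeling.

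The spokes of $a$ extend $T_a$ to a closed walk through $r_j$, where $j$ is the label of $a$. Let $B_j$ be the union of these closed walks for label $j$. Each nonempty $B_j$ is strongly connected.

Consider a vertex on a spoke of an unspoiled bag. By (ii), all spokes through it have the same label, and it lies in no support and in at most one fan. By Lemma~\ref{lem:link}(b), it belongs to at most two of the $B_j$. By (i), any other vertex is used by the walks $T_a$ of at most one gadget, and so belongs to at most $c$ of the $B_j$.

\emph{Counting intersections.} Put $K=\lceil x\sqrt{M/\xi}\rceil$. A \emph{collision} is a pair of labels together with two gadgets that use both of them. For independent uniformly random labelings of the gadgets, the expected number of collisions is at most
\[
\binom K2\binom M2(x/K)^4\le\xi Mx^2/4 .
\]
Use a labeling with at most this many. Then at least $\xi Mx^2/2-\xi Mx^2/4$ distinct pairs of the $B_j$ intersect. Their intersection graph has average degree $\gtrsim x\sqrt M\gtrsim\sqrt{gn/d}$, and Proposition~\ref{prop:dense} completes the proof.
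\end{proof}

\section{Congestion two and applications}\label{sec:two}

\subsection{Finding the bramble}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $D$ has a well-linked set of size $t$ and no strong bramble of size $k$ and congestion at most $2$. By Proposition~\ref{prop:wl}, it suffices to show that $t\lesssim k^3$. Take $\cW,n,d$ from Lemma~\ref{lem:base}. We verify the hypothesis of Lemma~\ref{lem:assembly} with $c=2$ and $g\gtrsim d/k$. That lemma then gives $k\gtrsim\sqrt{n/k}$, as required.

If $d/k\lesssim1$, trivial gadgets suffice. So assume $d/k\gg1$. Take $\eps$ from Lemma~\ref{lem:mesh}, let $|F|\le\eps n$, and let $J$ be the resulting mesh. Write $e(U)$ for the number of edges of $J[U]$, and put
\[
\theta=\max_{U\ne\emptyset}e(U)/|U|^{3/2}.
\]
Set $b=\ell^Ck^3/d$, with $C$ large enough that the conclusion of Lemma~\ref{lem:half} for $J$ would give $k$ bags. Since $d/k\gg1$, we have $b\le d^2$. Thus the sparsity hypothesis of that lemma must fail: some set of $u\le b$ vertices spans $\gtrsim du$ edges. Consequently,
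\begin{equation}\label{eq:theta}
\theta\gtrsim d/\sqrt b\gtrsim(d/k)^{3/2}.
\end{equation}

Now let $U$ attain $\theta$, and put $u=|U|$ and $d'=400\theta\sqrt u$. We regularize $J[U]$ in the manner of Erd\H{o}s and Simonovits~\cite{ES}. The set $H$ of vertices of degree more than $d'$ in $J[U]$ has size less than $u/200$. If $H\ne\emptyset$, then $u>200$, and $U\setminus H$ splits into $200$ sets of size at most $u/100$. Apply the definition of $\theta$ to the union of $H$ with each of these sets. It follows that at most $200(3/200)^{3/2}e(U)<e(U)/2$ edges meet $H$. So $J'=J[U\setminus H]$ has maximum degree at most $d'$ and at least $d'u/800$ edges.

Let $\gamma'$ be given by Lemma~\ref{lem:half} for $\beta=1/800$, and put $b'=\gamma'^2u$. A single edge shows that $\theta\ge2^{-3/2}$, so $b'\le d'^2$. A set of $w\le b'$ vertices spans at most $\theta w^{3/2}\le\gamma'd'w$ edges. Lemma~\ref{lem:half} therefore applies to $J'$ in the union of $S(U)$. It gives a strong bramble of congestion at most $2$ and size
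\[
x\gtrsim(ud')^{1/3}\ge\theta^{1/3}\sqrt u ,
\]
whose bags meet distinct members of $S(U)$. By~\eqref{eq:theta},
\[
x^2/|S(U)|\gtrsim\theta^{2/3}\gtrsim d/k .
\]
In particular $x\ge2$, and we have the required $2$-gadget.
\end{proof}

\subsection{Disjoint paths with congestion}
A digraph is \emph{$k$-strong} if it has more than $k$ vertices and deleting fewer than $k$ of them always leaves it strongly connected. It is \emph{$(k,c)$-linked} if any $k$ ordered pairs of terminals can be joined by paths of congestion at most $c$. Campos, Costa, Lopes, and Sau~\cite{CCLS} proved that a $k$-strong digraph is $(k,c)$-linked if it has a bramble of congestion $c\ge2$ and size at least $2k(ck-c+2)+c(k-1)$; see also~\cite[Section~6.2]{CLNS}. Substituting Theorem~\ref{thm:two} gives the following.

\begin{corollary}
There is a function $g(k)=\widetilde O(k^6)$ such that every $k$-strong digraph of directed treewidth at least $g(k)$ is $(k,2)$-linked.
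\end{corollary}

\subsection{Half-integral packings}
A packing is \emph{half-integral} if it has congestion at most $2$. The deduction of part~(a) below is the one in~\cite[Section~6.3]{CLNS}.

\begin{corollary}
(a) Directed treewidth $\widetilde O((ab)^3)$ forces a half-integral packing of $a$ subgraphs of directed treewidth at least $b$.
(b) A digraph without a half-integral packing of $k$ cycles has a feedback vertex set of size $\widetilde O(k^4)$.
\end{corollary}

\begin{proof}
(a) Split a strong bramble of congestion $2$ and size $Cab$ into $a$ groups of $Cb$ bags. At least $Cb/2$ vertices are needed to meet all bags of a group, so the union of the group has directed treewidth $\Omega(Cb)$~\cite{JRST,Reed}. Choose $C$ large enough.

(b) For $k\ge2$, a strong bramble of size $2k$ and congestion $2$ has no one-vertex bag. One cycle from each bag gives at least $k$ distinct cycles of congestion at most $2$. Hence $\dtw(D)=\widetilde O(k^3)$. By~\cite{MMPRS}, reproved in~\cite{CILNS}, a digraph with at most $k-1$ disjoint cycles has a feedback vertex set of size at most $(\dtw(D)+1)(k-1)$.
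\end{proof}

\section{Higher congestion}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $D$ have a well-linked set of size $t$, and take $\cW,n,d$ from Lemma~\ref{lem:base}. We verify the hypothesis of Lemma~\ref{lem:assembly} with $c=3$ and $g\gtrsim d$. This gives a bramble of size $\gtrsim\sqrt t$, which suffices by Proposition~\ref{prop:wl}.

If $d\lesssim1$, use trivial gadgets. Otherwise, given $F$, take the mesh $J$ of Lemma~\ref{lem:mesh}. By Lemma~\ref{lem:extract}, some $J[U]$ is an $\alpha$-expander with at least $\alpha d|U|$ edges, where $\alpha\gtrsim1$. The paths of $U$ extend to a closed system of congestion at most $3$ in the union of $S(U)$. Lemma~\ref{lem:bramble} gives a $3$-gadget with support $S(U)$ and $\gtrsim\sqrt{d|U|}$ bags. Its efficiency is $\gtrsim d$.
\end{proof}

For completeness, we recall why the exponent $2$ cannot be lowered (compare~\cite{GM}). Replace each edge of a cubic expander on $m$ vertices by two opposite arcs. The resulting digraph has directed treewidth $\Omega(m)$~\cite{JRST}. In a bramble of congestion $c$, each vertex or edge makes at most $c^2$ pairs of bags touch. A bramble of size $k$ therefore requires $\binom k2=O(c^2m)$.

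\begin{corollary}
For every fixed $c\ge3$, we have $f_c(k)=\Omega(k^2)$ and $f_c(k)=\widetilde O(k^2)$.
\end{corollary}

\end{document}
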